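\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,total={5.8in,8.5in}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\gnorm}[1]{\lVert#1\rVert_{\gamma_2}}
\newcommand{\mnorm}[1]{\lVert#1\rVert_{\max}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\ex}{\mathop{\mathbf E}\nolimits}
\newcommand{\T}{\mathsf T}
\DeclareMathOperator{\block}{block}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}

\begin{document}

\begin{center}
{\large\bf Block complexity with a nearly linear exponent}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
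A boolean matrix is blocky if its support is a union of rectangles, no two of which share a row or a column. These matrices are the idempotent Schur multipliers of norm at most $1$. We prove that for $\gamma\ge2$, an integer matrix of any size with Schur multiplier norm at most $\gamma$ can be written as
\[A=\sum_{i=1}^L\pm B_i,\]
where the $B_i$ are blocky and $L\le2^{O(\gamma\log\gamma)}$. Goh and Hatami obtained $L\le2^{O(\gamma^7)}(\log n)^2$ for $n\times n$ matrices. The best previous bound, from the work of Beke, Goh, Hatami, Jaffe, and Naylor and of Carenini, was $2^{O(\gamma^4)}$.
\end{abstract}

\section{Introduction}

The idempotent theorem of P.~J.~Cohen~\cite{Coh} describes the idempotent measures on a locally compact abelian group in terms of cosets. B.~Green and T.~Sanders~\cite{GS} made it quantitative, and Sanders~\cite{San} later showed that an integer-valued function of Fourier algebra norm at most $\gamma$ on a finite abelian group is a signed sum of at most $\exp(\gamma^{3+o(1)})$ indicators of cosets. The exponent in such a theorem must be at least linear in $\gamma$: an interval of length $N$ in a group of large prime order has norm $O(\log N)$ and requires $N$ cosets. We study the corresponding problem for matrices, and obtain an exponent that is linear up to one logarithm.

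\paragraph{Blocky matrices and Schur multipliers.}
The \emph{Schur multiplier norm} $\norm A_{\rm m}$ of a matrix $A$ is the norm of the entrywise multiplication map $M\mapsto A\circ M$ with respect to the operator norm. This map is idempotent exactly when $A$ is boolean. A boolean matrix is \emph{blocky} if its support has the form $\bigcup_iX_i\times Y_i$, with the $X_i$ pairwise disjoint and the $Y_i$ pairwise disjoint. L.~Livshits~\cite{Liv} showed that these are the boolean matrices with $\norm A_{\rm m}\le1$, so they take the place of cosets. The \emph{block complexity} $\block(A)$ of an integer matrix $A$ is the least number of terms in a signed sum of blocky matrices that equals $A$.

The triangle inequality gives $\norm A_{\rm m}\le\block(A)$. The problem of bounding $\block(A)$ by a function of $\norm A_{\rm m}$ goes back to A.~Katavolos and V.~Paulsen~\cite{KP}; see also~\cite{HHH}. For an $m\times n$ integer matrix with $\norm A_{\rm m}\le\gamma$, M.~K.~Goh and H.~Hatami~\cite{GH} proved that
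\[\block(A)\le2^{O(\gamma^7)}\bigl(\log\min\{m,n\}\bigr)^2.\]
C.~Beke, Goh, Hatami, S.~Jaffe, and D.~Naylor~\cite{BGHJN} then removed the dependence on the dimension, obtaining $2^{O(\gamma^6)}$. G.~Carenini~\cite{Car} lowered this to $2^{O(\gamma^4)}$, a bound that also appears in the revised version of~\cite{BGHJN}. We prove the following.

\begin{theorem}[Main theorem]\label{main}
Let $\gamma\ge2$. Every finite integer matrix $A$ with $\norm A_{\rm m}\le\gamma$ satisfies
\[\block(A)\le2^{O(\gamma\log\gamma)}.\]
\end{theorem}

By compactness, as in~\cite[Theorem~3.10]{HHH}, the same bound holds for idempotent Schur multipliers on $B(\ell^2)$. We do not know whether it is sharp; this is discussed at the end of the paper.

\paragraph{The factorization norm.}
For a real matrix $A\in\RR^{X\times Y}$, let $\gnorm A$ be the minimum of $\max_x\norm{u_x}\cdot\max_y\norm{v_y}$ over all Euclidean vectors with $A(x,y)=\ip{u_x}{v_y}$. We also write such a factorization as $A=UV$. Grothendieck's theorem states that $\gnorm A=\norm A_{\rm m}$ (see~\cite[Theorem~5.1]{Pis}), and we use the $\gamma_2$ norm from now on. It is monotone under taking submatrices, and it is at least the largest absolute value $\mnorm A$ of an entry. If $\gnorm A\le\gamma$, we may rescale so that $\norm{u_x}^2,\norm{v_y}^2\le\gamma$. Lowering the bound on one of the two sides by $s$ then leaves a matrix of norm at most
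\begin{equation}\label{gain}
\sqrt{\gamma(\gamma-s)}\le\gamma-s/2.
\end{equation}

The inductions in~\cite{GH,BGHJN} lower $\gamma^2$ by a constant at each step, and pass through almost integer-valued matrices whose errors grow geometrically. Our induction stays among integer matrices and lowers $\gamma$ itself by a constant, at a cost polynomial in $\gamma$. Section~\ref{sec:irr} reduces the problem to matrices with at most $D=\exp(\gamma^{O(1)})$ nonzero entries in each row and column; afterwards we lose only powers of $\log D$. Section~\ref{sec:cap} finds low-dimensional subspaces that allow us to take $s=1/2$ in~\eqref{gain}, sometimes for rows and sometimes for columns. Projecting onto these subspaces produces real matrices of low rank, and Section~\ref{sec:three} shows how to round them to integer matrices of low rank. The induction is carried out in Section~\ref{sec:main}.

\paragraph{Definitions and notation.}
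Matrices are finite, implied constants are absolute, and $\log$ is the natural logarithm. We view $A\in\ZZ^{X\times Y}$ as a bipartite graph on $X\sqcup Y$ whose \emph{edges} are the positions of the nonzero entries. The \emph{degree} of $A$ is the maximum degree of this graph. A \emph{rectangle} is a set $X'\times Y'\subseteq X\times Y$. We write $F_\ZZ$ for an entrywise nearest integer matrix to $F$, $P_H$ for the orthogonal projection onto a subspace $H$, and $\preceq$ for the positive semidefinite order.

\section{Irreducible vectors}\label{sec:irr}

The plan of this section comes from~\cite{BGHJN}: if many distinct columns are nonzero in the same row, then one of them can be split into two shorter vectors, one of which is an average of columns. An average is only close to an integer vector. To make the splitting exact, we first choose a Euclidean norm under which pointwise multiplication is bounded.

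Let $\gamma\ge2$, and let $A=UV\in\ZZ^{X\times Y}$ with $\norm{u_x}\le1$ and $\norm{v_y}\le\gamma$. Put
\[G=\frac{UU^\T+I}2\qquad\text{and}\qquad K=\frac12\sum_{k\ge1}\frac{G^{\circ k}}{k^2},\]
where $G^{\circ k}$ is the entrywise power. By the Schur product theorem, $K$ is positive definite and $K\succeq UU^\T/4$. Its diagonal entries are at most $1$. Since
\[\sum_{i+j=k}\frac1{i^2j^2}=\frac1{k^2}\sum_{i+j=k}\Bigl(\frac1i+\frac1j\Bigr)^2\le\frac8{k^2},\]
we have $K\circ K\preceq4K$, and hence $K^{\circ k}\preceq4^{k-1}K$.

For the rest of this section, $\CC^X$ carries the inner product $\ip fg=g^*K^{-1}f$ and the associated norm. It has three properties.
\begin{itemize}
\item[i)] We have $f(x)=\ip f{Ke_x}$ and $\norm{Ke_x}\le1$. Thus nonzero integer vectors have norm at least $1$, and a real matrix whose columns have norm at most $R$ has $\gamma_2$ norm at most $R$.
\item[ii)] The columns of $A$ have norm at most $2\gamma$, because $|c^\T Uv_y|\le2\gamma(c^\T Kc)^{1/2}$ for all $c\in\RR^X$.
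\item[iii)] The linear map $f_1\otimes\cdots\otimes f_k\mapsto f_1\cdots f_k$ on the Hilbert space tensor power has norm at most $2^{k-1}$. Indeed, its adjoint sends $Ke_x$ to $(Ke_x)^{\otimes k}$, and these two families have Gram matrices $K$ and $K^{\circ k}$.
\end{itemize}

\begin{proposition}\label{tilt}
Let $R\ge1$ and $\lambda\ge CR^4$, where $C$ is a sufficiently large constant. Let $S\subseteq\ZZ^X$ be a nonempty set of vectors of norm at most $R$. There is a random element $v$ of $S$, with mean $\bar v$, that takes no value with probability greater than $e^{4\lambda R^2}/|S|$ and satisfies
\begin{equation}\label{subg}
\ex\exp\ip\xi{v-\bar v}\le\exp\bigl(\norm\xi^2/(4\lambda)\bigr)\qquad\text{for all }\xi\in\RR^X.
\end{equation}
Moreover, there is $a\in\ZZ^X$ with $\norm{a-\bar v}\le1/(16R)$.
\end{proposition}

\begin{proof}
Let the law $\nu$ of $v$ maximize $\Phi(\nu)=\mathrm H(\nu)+\lambda\norm{\ex_\nu v}^2$, where $\mathrm H$ is Shannon entropy. A maximizer has full support, and differentiation shows that $\nu(v)$ is proportional to $\exp(2\lambda\ip{\bar v}v)$. This gives the bound on the probabilities. It also shows that every law $\nu'$ on $S$, with mean $\bar v'$, satisfies
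\[0\ge\Phi(\nu')-\Phi(\nu)=\lambda\norm{\bar v'-\bar v}^2-\KL(\nu'\,\|\,\nu),\]
where $\KL$ is relative entropy. The Gibbs variational formula now yields~\eqref{subg}:
\[\log\ex\exp\ip\xi{v-\bar v}=\max_{\nu'}\bigl(\ip\xi{\bar v'-\bar v}-\KL(\nu'\,\|\,\nu)\bigr)\le\frac{\norm\xi^2}{4\lambda}.\]

Let $w=v-\bar v$, let $w'$ be an independent copy of $w$, and put $t=\sqrt\lambda/R\ge\sqrt CR$. Since $\norm{w'}\le2R$, inequality~\eqref{subg} gives $\ex\exp(t\ip w{w'})\le e$. All the moments $\ex\ip w{w'}^k=\norm{\ex w^{\otimes k}}^2$ are nonnegative, so the $k$th is at most $e\,k!\,t^{-k}$. By (iii), the pointwise powers of $w$ satisfy $\norm{\ex w^k}\le2^k\sqrt{k!}\,t^{-k/2}$. As $v$ is integer-valued and $\ex w=0$, the function $g=e^{-2\pi i\bar v}-1$ equals $\ex e^{2\pi iw}-1$, and
\[\norm g=\Bigl\lVert\sum_{k\ge2}\frac{(2\pi i)^k}{k!}\ex w^k\Bigr\rVert\le\sum_{k\ge2}\Bigl(\frac{4\pi}{\sqrt t}\Bigr)^k=O(1/t).\]
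By (iii) again, the power series $h=(2\pi i)^{-1}\log(1+g)$ converges and has norm $O(1/t)$, which is at most $1/(16R)$. Since $e^{2\pi i(\bar v+h)}=1$ pointwise, we may take $a=\bar v+h$.
\end{proof}

\begin{proposition}\label{reduce}
Let $\gamma\ge2$ and let $A$ be an integer matrix with $\gnorm A\le\gamma$. Then $A=A'Q$ for integer matrices $A'$ and $Q$ such that $\gnorm{A'}\le2\gamma$, the columns of $Q$ have $\ell_1$ norm at most $8\gamma^2$, and each row of $A'$ has at most $\exp(O(\gamma^6))$ nonzero entries.

If each column of $A$ has at most $D$ nonzero entries, where $D\ge3$, then we may require the same of $A'$, provided that the bound for the rows is replaced by $\exp(O(\gamma^6\log D))$.
\end{proposition}

\begin{proof}
Put $R=2\gamma$ and $\lambda=CR^4$, and let $\mathcal V$ be the finite set of nonzero integer vectors of norm at most $R$. For the second assertion, put $\lambda=CR^4\log D$ instead, and admit to $\mathcal V$ only vectors with at most $D$ nonzero entries. Call $v\in\mathcal V$ \emph{reducible} if $v=a+b$ for some $a,b\in\mathcal V$ with
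\[\norm a^2+\norm b^2\le\norm v^2+1/2.\]
The quantity $\norm v^2-1/2$ is at least $1/2$ on $\mathcal V$, and its total does not increase under such a splitting. Hence every member of $\mathcal V$, and so every column of $A$, is a sum of at most $2R^2$ irreducible vectors. Let $A'$ have the irreducible vectors as its columns. It remains to show that for each $x\in X$, the set $S$ of irreducible $v$ with $v(x)\ne0$ has fewer than $4e^{4\lambda R^2}$ elements.

Suppose not, and take $v$ and $a$ from Proposition~\ref{tilt}. By~\eqref{subg}, for $s>0$ and $\xi\ne0$,
\[\Pr\bigl[|\ip\xi{v-\bar v}|\ge s\bigr]\le2\exp\bigl(-\lambda s^2/\norm\xi^2\bigr).\]
In particular, $\Pr[v(x')\ne a(x')]\le2e^{-\lambda/4}$ for every $x'\in X$, which forces $a(x)\ne0$. Since $\norm a\le2R$, each of the events $v\ne a$ and $|\ip a{v-\bar v}|\le1/8$ has probability at least $3/4$. For the second assertion, note also that $2e^{-\lambda/4}\le1/(8D)$. Taking the expected size of the support of $v$ shows that $a$ has at most $2D$ nonzero entries. So with probability at least $3/4$, the vector $v$ agrees with $a$ on the support of $a$, and then $a$ and $v-a$ are both supported within the support of $v$.

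Fix a value of $v$ for which all these events occur. Then
\[\norm a^2+\norm{v-a}^2-\norm v^2=2\ip a{a-\bar v}-2\ip a{v-\bar v}\le1/2.\]
Both $a$ and $v-a$ are nonzero integer vectors, so both have norm at least $1$, and therefore both have norm less than $R$. They belong to $\mathcal V$, contradicting the irreducibility of $v$.
\end{proof}

\section{Subspaces that capture every edge}\label{sec:cap}

We return to the standard inner product. Throughout this section, $A\in\ZZ^{X\times Y}$ is given by $A(x,y)=\ip{w_x}{w_y}$, where the vectors $w_z$, indexed by $Z=X\sqcup Y$, satisfy
\begin{equation}\label{frame}
\norm{w_z}^2\le\Gamma\qquad\text{and}\qquad\sum_{z\in Z}w_zw_z^\T\preceq WI
\end{equation}
for some $3\le\Gamma\le W$. Put $\Lambda=\Gamma\log W$. We extend $A$ symmetrically to $Z\times Z$, with zeros on $X\times X$ and $Y\times Y$, and note that $\sum_{z'}A(z,z')^2\le W^2$ for all $z$.

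We say that a subspace $H$ \emph{captures} $z$ if $\norm{P_Hw_z}^2\ge1/2$. Our aim is to capture an endpoint of every edge with low-dimensional subspaces, while keeping the sum of the squared projections of each $w_z$ small. We first prove the dual statement, which asks for a single subspace.

\begin{proposition}\label{window}
Let $\omega$ be a measure on $Z$ of total mass $2$ that gives mass at least $1$ to every vertex cover. Let $\rho\succeq0$ have trace at most $1$. There are $\alpha>0$ and a subspace $H$ such that
\[\dim H\le\Lambda^{O(1)},\qquad\tr(\rho P_H)\le\alpha\Lambda^{O(1)},\qquad\omega\{z:H\text{ captures }z\}\ge\alpha\Lambda^{-O(1)}.\]
\end{proposition}

\begin{proof}
Discard the vertices of mass zero. Choose $\kappa=O(\log W)$ such that $6+2\log_2(1+\kappa W^2)\le\kappa/8$, and put
\[\theta=(4\kappa\Gamma^3)^{-2},\qquad\tau_1=2^{11}\kappa\Gamma/\theta,\qquad\tau_2=2^{13}\Gamma\tau_1/\theta.\]

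\emph{Step 1: choosing the scale.}
For $S\subseteq Z$, define
\[d_S(z)=\sum_{z'\in S}\omega(z')A(z,z')^2\qquad\text{and}\qquad e(S)=\frac12\sum_{z\in S}\omega(z)d_S(z).\]
Let $\alpha$ range over the integer powers of $2$. Set $Z_\alpha=Z$ when $\alpha\ge\max_zd_Z(z)$, and continue downwards by
\[Z_{\alpha/2}=\{z\in Z_\alpha:d_{Z_\alpha}(z)\le\alpha/2\}.\]
Write $d_\alpha(z)=d_{Z_\alpha}(z)$ for $z\in Z_\alpha$, and $d_\alpha(z)=0$ otherwise. Then $d_\alpha\le\alpha$. If $\alpha<\omega(z)$, then $d_\alpha(z)=0$, since otherwise $z$ would have a neighbour $z'$ with $d_\alpha(z')\ge\omega(z)$. Thus $Z_\alpha$ contains no edge when $\alpha$ is small, and the vertices removed in the process have mass at least $1$. Each of them has $d_\alpha(z)>\alpha/2$ for some $\alpha$, so the convergent sum
\[\sigma=\sum_\alpha\sum_z\frac{\omega(z)d_\alpha(z)}\alpha=2\sum_\alpha\frac{e(Z_\alpha)}\alpha\]
is at least $1/2$.

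Let $S_\alpha=\{z:d_\alpha(z)\ge\alpha/\kappa\}$. Treating the ranges $\omega(z)\le\alpha\le\kappa d_Z(z)$ and $\alpha>\kappa d_Z(z)$ separately, we find that
\[\sum_{\alpha:\,z\notin S_\alpha}\frac{d_\alpha(z)}\alpha\le\frac1\kappa\Bigl(3+\log_2\Bigl(1+\frac{\kappa d_Z(z)}{\omega(z)}\Bigr)\Bigr).\]
Multiply by $\omega(z)$ and sum over $z$. Since $\sum_zd_Z(z)\le2W^2$, Jensen's inequality and the choice of $\kappa$ bound the result by $1/8$. Consequently,
\[\sum_\alpha e(S_\alpha)/\alpha\ge\sigma/2-1/8\ge\sigma/4.\]
Let $n_\alpha$ be the number of eigenvalues of $\rho$ greater than $\tau_2\alpha$. We have $\sum_\alpha\alpha n_\alpha\le2/\tau_2$ and $\sum_\alpha\omega(S_\alpha)\le\kappa\sigma$, so
\[\sum_\alpha\Bigl(\frac{\omega(S_\alpha)}\kappa+\frac{\tau_2\alpha n_\alpha}4\Bigr)\le2\sigma\le\sum_\alpha\frac{8e(S_\alpha)}\alpha.\]
Fix $\alpha$ for which the term on the right is positive and is at least the term on the left. From now on we consider only vertices in $S=S_\alpha$, with the weights $m=\omega/\alpha$. The weight of a tuple of vertices is the product of their weights. With $N=e(S)/\alpha^2>0$, we have
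\begin{equation}\label{scale}
m(S)\le8\kappa N,\qquad n_\alpha\le32N/\tau_2,\qquad\sum_{z'\in S}m(z')A(z,z')^2\le1\quad(z\in S).
\end{equation}
Because $A$ is integer-valued, every neighbourhood has weight at most $1$, and the edges have total weight at most $N$.

\emph{Step 2: counting closed walks.}
Let $\hat A(x,y)=\sqrt{m(x)m(y)}A(x,y)$ have singular values $s_i$. Then $\sum s_i^2=N$. By~\eqref{scale}, the inequality $|A(x,y)|\le A(x,y)^2$, and the Schur test, all $s_i$ are at most $1$. The factorization of $A$ gives $\sum s_i\le\Gamma\sqrt{m(S\cap X)m(S\cap Y)}\le4\kappa\Gamma N$. By H\"older's inequality,
\[\tr\bigl((\hat A\hat A^\T)^2\bigr)=\sum s_i^4\ge\frac{(\sum s_i^2)^3}{(\sum s_i)^2}\ge\frac N{(4\kappa\Gamma)^2}.\]
Since $\mnorm A\le\Gamma$, the closed walks $(x_0,y_0,x,y)$ of length four, with repeated vertices allowed, have total weight at least $\theta N$.

\emph{Step 3: removing the large eigenvalues.}
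Let $\Sigma=\sum_{y\in S\cap Y}m(y)w_yw_y^\T$, and let $E_1$ be the span of its eigenvectors with eigenvalue greater than $\tau_1$. Then $\dim E_1\le8\kappa\Gamma N/\tau_1$. The matrix with entries $\sqrt{m(x)m(y)}\ip{w_x}{P_{E_1}w_y}$ is $\hat A$ multiplied on the right by an orthogonal projection of rank $\dim E_1$. (This follows from the singular value decomposition of the matrix with columns $\sqrt{m(y)}w_y$.) Therefore
\[\sum_{x,y}m(x)m(y)\ip{w_x}{P_{E_1}w_y}^2\le\dim E_1\le\theta N/256.\]
Choose $E_2\perp E_1$, of dimension at most $n_\alpha$, such that $E_1+E_2$ contains all eigenvectors of $\rho$ with eigenvalue greater than $\tau_2\alpha$. Summing over edges only, we have
\[\sum_{A(x,y)\ne0}m(x)m(y)\ip{w_x}{P_{E_2}w_y}^2\le\Gamma\tr(\Sigma P_{E_2})\le\Gamma\tau_1n_\alpha\le\theta N/256.\]
Let $E=(E_1+E_2)^\perp$, and call an edge $(x,y)$ \emph{good} if $|\ip{w_x}{P_Ew_y}|\ge3/4$. At any other edge, one of the two inner products above exceeds $1/8$ in absolute value. So the edges that are not good have weight at most $\theta N/2$.

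\emph{Step 4: choosing the subspace.}
For each edge $(x,y)$, the pairs $(x_0,y_0)$ completing it to a closed walk have weight at most $1$. Hence the walks in which $(x,y)$ is good have weight at least $\theta N/2$. By averaging, there is an edge $(x_0,y_0)$ such that the good edges between the neighbourhood $X_0$ of $y_0$ and the neighbourhood $Y_0$ of $x_0$ have weight at least $\theta/2$.

Let $H\subseteq E$ be spanned by the eigenvectors of $\sum_{y\in Y_0}m(y)(P_Ew_y)(P_Ew_y)^\T$ with eigenvalue greater than $\theta/(64\Gamma)$. Then $\dim H\le64\Gamma^2/\theta$, and $\tr(\rho P_H)\le\tau_2\alpha\dim H$ because $H\subseteq E$. Furthermore,
\[\sum_{x\in X_0}\sum_{y\in Y_0}m(x)m(y)\ip{w_x}{(P_E-P_H)w_y}^2\le\theta/64,\]
so this inner product exceeds $1/4$ in absolute value on pairs of weight at most $\theta/4$. It follows that $|\ip{P_Hw_x}{P_Hw_y}|\ge1/2$ on edges of weight at least $\theta/4$. By the Cauchy--Schwarz inequality, $H$ captures an endpoint of each such edge. Since neighbourhoods have weight at most $1$, the captured vertices have weight at least $\theta/4$, that is, $\omega$-mass at least $\alpha\theta/4$.
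\end{proof}

To pass to a family of subspaces, we use three standard facts.
\begin{itemize}
\item[i)] (The Beck--Fiala theorem~\cite{BF}.) If the columns of a real matrix $M$ have $\ell_1$ norm at most $t$, then the coordinates of any real vector $p$ can be rounded up or down to integers so that each coordinate of $Mp$ changes by at most $2t$.
\item[ii)] (Chernoff's bound.) A sum of independent indicators with mean $\mu$ is at least $a$ with probability at most $2^{-a}$, whenever $a\ge6\mu$.
\item[iii)] (The local lemma~\cite[Lemma~5.1.1]{AS}.) Suppose that finitely many events $\mathcal E$ are determined by independent random variables and have weights $\zeta(\mathcal E)\in[0,1)$. If $\Pr[\mathcal E]\le\zeta(\mathcal E)\prod(1-\zeta(\mathcal E'))$ for every $\mathcal E$, the product being over the other events that share a variable with $\mathcal E$, then some outcome avoids all the events.
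\end{itemize}

\begin{proposition}\label{family}
There are finitely many subspaces $H_i$, each of dimension at most $\Lambda^{O(1)}$, such that every edge has an endpoint captured by some $H_i$, and
\[\sum_i\norm{P_{H_i}w_z}^2\le\Lambda^{O(1)}\qquad\text{for every }z\in Z.\]
\end{proposition}

\begin{proof}
Choose an integer $r\le\Lambda^{O(1)}$ such that the three bounds of Proposition~\ref{window} can be taken to be $r$, $\alpha r$, and $\alpha/r$. Let $\beta=2\Gamma r^2$. For a subspace $H$ of dimension at most $r$, put $\ell_H(z)=\norm{P_Hw_z}^2$, and let $c_H(x,y)$ be the number of endpoints of the edge $(x,y)$ that $H$ captures.

We claim that there are finitely supported weights $p_H\ge0$ such that $\sum p_Hc_H>1$ on every edge and $\sum p_H\ell_H<\beta$ on every vertex. Otherwise, a hyperplane separates the convex cone generated by the vectors $(c_H,\ell_H)$ from the open convex set defined by these inequalities. After normalization, this gives a probability measure $\mu$ on the edges and a measure $\eta$ on $Z$ of mass at most $1/\beta$ such that
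\[\sum_{x,y}\mu(x,y)c_H(x,y)\le\sum_z\eta(z)\ell_H(z)\qquad\text{for every }H.\]
Apply Proposition~\ref{window} with $\omega$ the sum of the two marginals of $\mu$ and with $\rho=(\beta/\Gamma)\sum_z\eta(z)w_zw_z^\T$. For the resulting $H$, the left side is at least $\alpha/r$ and the right side is at most $\Gamma\alpha r/\beta=\alpha/(2r)$. This contradiction proves the claim.

Let $Z^+$ be the set of vertices that are captured with total $p$-weight at least $1/2$. It is a vertex cover. By~\eqref{frame}, each $H$ satisfies $\sum_z\ell_H(z)\le rW$, and so captures at most $2rW$ vertices. Put $t=3rW$, and round the numbers $8tp_H$ by the Beck--Fiala theorem. We obtain a multiset $\mathcal M$ of subspaces such that each $z\in Z^+$ is captured by at least $2t$ members, and $\sum_{H\in\mathcal M}\ell_H(z)\le10t\beta$ for all $z\in Z$.

Keep each member of $\mathcal M$ independently with probability $q=(3\log t)/t$. We wish to avoid two kinds of events.
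\begin{itemize}
\item For $z\in Z^+$: none of the $s\ge2t$ members that capture $z$ is kept. This event is given weight $t^{-3}$.
\item For $z\in Z$ and $j\ge0$: among the $s\ge1$ members with $2^{-j-1}\Gamma<\ell_H(z)\le2^{-j}\Gamma$, at least $6qs+2j+3\log_2t$ are kept. This event is given weight $4^{-j}t^{-3}$.
\end{itemize}
In either case, the probability of the event is at most its weight times $e^{-qs/2}$. A member of $\mathcal M$ is involved in at most $t$ events of the first kind and, for each $j$, in at most $2^jt$ of the second. These have total weight at most $3t^{-2}\le q/4$. As $1-\zeta\ge e^{-2\zeta}$ for $0\le\zeta\le1/2$, the local lemma applies.

In an outcome that avoids all the events, the members kept capture all of $Z^+$. Summing over $j$ shows that for every $z$, their values $\ell_H(z)$ add up to at most
\[12q\cdot10t\beta+\Gamma\sum_{j\ge0}2^{-j}(2j+3\log_2t)=O(\beta\log t)\le\Lambda^{O(1)}.\qedhere\]
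\end{proof}

\section{Three lemmas}\label{sec:three}

The first lemma collects elementary bounds on block complexity. Part (i) extends~\cite[Lemma~4.1]{GH}, and part (iii) uses a subset-sum argument of L.~Hambardzumyan, S.~Lovett, and M.~Shirley~\cite{HLS}.

\begin{lemma}\label{basic}
Let $A$, $P$, and $Q$ be integer matrices.
\begin{itemize}
\item[i)] If the rows of $P$ have $\ell_1$ norm at most $a$ and the columns of $Q$ have $\ell_1$ norm at most $b$, then $\block(PAQ)\le4ab\block(A)$.
\item[ii)] Suppose that the edges of $A$ are covered by disjoint rectangles, with each row and column meeting at most $k$ of them. If $A$ has block complexity at most $L$ on each rectangle, then $\block(A)\le8k^2L$.
\item[iii)] If $\rank A\le r$ and $\mnorm A\le M$, where $r,M\ge1$, then $\block(A)\le(2rM)^{O(1)}$.
\end{itemize}
\end{lemma}

\begin{proof}
The matrix $P$ is a signed sum of at most $2a$ boolean matrices $P'$ with at most one $1$ per row. Likewise, $Q$ is a signed sum of at most $2b$ boolean matrices $Q'$ with at most one $1$ per column. If $B$ is blocky, then so is $P'BQ'$. This proves (i).

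For (ii), the direct sum of the restrictions has block complexity at most $2L$, as one sees by grouping the positive and negative terms separately. The matrix $A$ is obtained from this direct sum as in (i), with $a=b=k$.

For (iii), choose a maximal set $J$ of columns whose subset sums are all distinct. There are at most $r$ coordinates that together determine every vector in the column space. So $2^{|J|}\le(2|J|M+1)^r$, and $|J|=O(r\log(2rM))$. By maximality, each column is a combination of those in $J$ with coefficients in $\{-1,0,1\}$. Applying (i), with an identity matrix as the middle factor, gives $\block(A)\le4|J|^2M$.
\end{proof}

The second lemma shows that a matrix of bounded degree has a nearly optimal factorization of the kind considered in Section~\ref{sec:cap}.

\begin{lemma}\label{truncate}
Let $\gamma,D\ge1$. If $A\in\ZZ^{X\times Y}$ has degree at most $D$ and $\gnorm A\le\gamma$, then $A(x,y)=\ip{w_x}{w_y}$ for vectors with $\norm{w_z}^2\le\gamma+1/16$ and $\sum_zw_zw_z^\T\preceq O(\gamma^3D^2)I$.
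\end{lemma}

\begin{proof}
Write $A=UV$ with $\norm{u_x}^2,\norm{v_y}^2\le\gamma$. Put $a^2=32\gamma^2D^2$ and $b=32\gamma a^2$. Let $\Pi$ and $\Pi'$ be the spectral projections of $UU^\T$ and $V^\T V$ for the interval $(b,\infty)$. Their diagonal entries are at most $\gamma/b$. We use the factorization
\[A=\begin{pmatrix}(I-\Pi)U&a\Pi&a^{-1}(I-\Pi)A\end{pmatrix}\begin{pmatrix}V(I-\Pi')\\a^{-1}A\\a\Pi'\end{pmatrix}.\]
The rows of $(I-\Pi)U$ are orthogonal projections of the rows of $U$, and $A$ has operator norm at most $\gamma D$. So each row of the first factor has squared norm at most $\gamma+a^2\gamma/b+\gamma^2D^2/a^2=\gamma+1/16$. The same holds for the columns of the second factor. Both factors have squared operator norm at most $b+a^2+1$.
\end{proof}

Rounding the entries of a real matrix can raise its rank enormously. The third lemma gives conditions under which this does not happen. It is important that no rows are discarded. From here on, we fix $\delta=2^{-13}$.

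\begin{lemma}\label{round}
Let $F(x,y)=\Theta(x,y)+\ip{u_x}{v_y}$, where $\Theta\in\RR^{X\times Y}$ and $u_x,v_y\in\RR^k$. Suppose that $\rank\Theta\le r$ and $\mnorm\Theta\le M$, with $k,M\ge1$ and $r\log(1+8kM^2)\le\delta k$. Put $E=F_\ZZ-F$, and suppose that for all $x\in X$,
\[\norm{u_x}\le1,\qquad\ex_{y\in Y}\norm{v_y}^2\le\delta,\qquad\ex_{y\in Y}E(x,y)^2\le2\delta/k.\]
Then there is $Y'\subseteq Y$ with $|Y'|\ge|Y|/4$ such that on $X\times Y'$, we have $\rank F_\ZZ\le2k$ and $\gnorm E\le1/16$.
\end{lemma}

\begin{proof}
Choose $y_1,\dots,y_k\in Y$ uniformly and independently. Let
\[X^*=\Bigl\{x\in X:\sum_{j=1}^kE(x,y_j)^2\le1/2\Bigr\},\]
and let $s$ be the dimension of the span of the integer vectors $f_x=(F_\ZZ(x,y_j))_{j\le k}$ with $x\in X^*$. We first show that $\ex s\le32\delta k$.

Let $V$ have columns $v_{y_1},\dots,v_{y_k}$, and let $\Pi$ be the orthogonal projection of $\RR^k$ onto the span of the vectors $(\Theta(x,y_j))_{j\le k}$. Define
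\[T=\begin{pmatrix}I&\sqrt8\,V^\T&\sqrt{8k}\,M\Pi\end{pmatrix}\qquad\text{and}\qquad S=TT^\T=I+8V^\T V+8kM^2\Pi.\]
For $x\in X^*$, the identity $F_\ZZ(x,y)=E(x,y)+\ip{u_x}{v_y}+\Theta(x,y)$ expresses $f_x$ as $T\xi$ with $\norm\xi^2\le1/2+1/8+1/8$. Hence $f_x^\T S^{-1}f_x\le3/4$. Let the rows of $G$ be $s$ linearly independent vectors $f_x$ with $x\in X^*$. Then $\det(GG^\T)$ is a positive integer. Since all eigenvalues of $S^{-1}$ are at most $1$, interlacing and Hadamard's inequality give
\[\frac1{\det S}\le\frac{\det(GG^\T)}{\det S}\le\det(GS^{-1}G^\T)\le(3/4)^s.\]
For $S_0\succeq I$ and $S_1\succeq0$, we have $\log\det(S_0+S_1)\le\log\det S_0+\tr S_1$. Therefore
\[s\log(4/3)\le\log\det S\le r\log(1+8kM^2)+8\sum_{j=1}^k\norm{v_{y_j}}^2,\]
and $\ex s\le9\delta k/\log(4/3)\le32\delta k$.

On the rows $X^*$, at most $s$ of the $k$ sampled columns of $F_\ZZ$ lie outside the span of the other $k-1$. By symmetry, the last one does so with probability at most $32\delta$. For $J=(y_1,\dots,y_{k-1})$, let $X_J$ be the set of rows with $\sum_{j<k}E(x,y_j)^2\le1/4$. Let $Y_J$ be the set of columns of $F_\ZZ$ that, on the rows $X_J$, lie in the span of the columns in $J$. Thus $F_\ZZ$ has rank less than $k$ on $X_J\times Y_J$. Because $\mnorm E\le1/2$, we have $X_J\subseteq X^*$ for every value of $y_k$. It follows that $\Pr[y_k\notin Y_J]\le32\delta$, so the set
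\[Y''=\{y\in Y:\Pr\nolimits_J[y\notin Y_J]\le1/4\}\]
contains at least half of $Y$. Markov's inequality also gives $\Pr_J[x\notin X_J]\le8\delta\le1/4$ for every $x\in X$.

Consider a nonsingular $n\times n$ submatrix of $F_\ZZ$ within $X\times Y''$. For some $J$, restricting it to $X_J\times Y_J$ deletes at most $n/2$ rows and columns in total, and so leaves rank at least $n/2$. Hence $n\le2k$, and $F_\ZZ$ has rank at most $2k$ on $X\times Y''$.

On $X\times Y''$, the matrix $E$ therefore has rank at most $2k+k+r\le4k$. Write $E(x,y)=\sum_ia_i(x)\phi_i(y)$, where the $\phi_i$ are an orthonormal basis of its row space with respect to the uniform probability measure on $Y''$. Then $\sum_ia_i(x)^2\le4\delta/k$ for all $x$, and $\sum_i\phi_i(y)^2\le8k$ on a set $Y'$ containing at least half of $Y''$. On $X\times Y'$, we obtain $\gnorm E\le\sqrt{32\delta}=1/16$.
\end{proof}

\section{The main argument}\label{sec:main}

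We say that a matrix $A$ has \emph{type $(\gamma,r)$} if $\gnorm{A-\Theta}\le\gamma$ for some real matrix $\Theta$ of rank at most $r$. The induction alternates between two operations. The first lowers the norm by $1/8$, but may introduce a real part of low rank. The second either lowers the norm again, or replaces this real part by an integer one while raising the norm by only $1/16$.

Throughout this section, $\Gamma\ge2$, $D\ge\Gamma+1$, and $\Lambda=\Gamma\log D$.

\begin{lemma}[Key lemma]\label{key}
Let $A\in\ZZ^{X\times Y}$ have degree at most $D$, with $\gnorm A\le\gamma\le\Gamma$. The edges of $A$ can be covered by disjoint rectangles, with each row and column meeting at most $\Lambda^{O(1)}$ of them, such that the restriction of $A$ to each rectangle either
\begin{itemize}
\item[i)] has $\gamma_2$ norm at most $\gamma-1/8$; or
\item[ii)] has type $(\gamma-1/8,\Lambda^{O(1)})$ and at most $D^{O(1)}$ rows and columns.
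\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $A\ne0$, so that $\gamma\ge1$. Take the vectors $w_z$ from Lemma~\ref{truncate}. They satisfy~\eqref{frame} with $\Gamma+1$ in place of $\Gamma$ and with $W=D^{O(1)}$. Let $H_i$ be the subspaces from Proposition~\ref{family}, write $P_i=P_{H_i}$, and let $X^+$ and $Y^+$ be the sets of captured rows and columns. Every edge lies in $X\times Y^+$ or in $X^+\times(Y\setminus Y^+)$. We treat the first of these sets. The second is treated by exchanging the roles of rows and columns, and then restricting the resulting rectangles.

For each $y\in Y^+$, choose $i(y)$ such that $H_{i(y)}$ captures $y$, and let $Y_i=\{y:i(y)=i\}$. Then $|Y_i|\le2W\dim H_i\le D^{O(1)}$. On $X\times Y^+$, write
\[A(x,y)=\Theta(x,y)+\ip{w_x}{(I-P_{i(y)})w_y},\qquad\text{where}\quad\Theta(x,y)=\ip{P_{i(y)}w_x}{w_y}.\]
By~\eqref{gain}, the matrix $A-\Theta$ has $\gamma_2$ norm at most $\gamma+1/16-1/4=\gamma-3/16$.

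Say that two of the sets $Y_i$ \emph{conflict} if some row has an edge into both. Each $Y_i$ conflicts with at most $D^2|Y_i|$ others. So we may colour the indices $i$ with $1,\dots,2^h$, where $h=O(\log D)$, in such a way that conflicting sets receive different colours. The colour of a column $y$ is that of $i(y)$. Call a dyadic interval $J$ of colours \emph{heavy} for a row $x$ if
\[\sum_{i\text{ with colour in }J}\norm{P_iw_x}^2>\frac1{512\Gamma},\]
and \emph{light} otherwise. For each $x$, start with the full interval and bisect heavy intervals until every part is light or is a heavy singleton. There are at most $\Lambda^{O(1)}$ heavy intervals of each length, so this partition has at most $\Lambda^{O(1)}$ parts.

For each dyadic interval $J$, take the rectangle formed by the rows that have $J$ as a light part and the columns with colour in $J$. There $\Theta(x,y)$ is the inner product of the tuple $(P_iw_x)_i$, indexed by the $i$ with colour in $J$, and the tuple that has $w_y$ in position $i(y)$ and zeros elsewhere. So $\Theta$ has $\gamma_2$ norm at most $\sqrt{2\Gamma/(512\Gamma)}=1/16$ on this rectangle, and (i) holds.

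For each $i$, take also the rectangle $X_i\times Y_i$, where $X_i$ consists of the rows that have an edge into $Y_i$ and for which the colour of $i$ is a heavy singleton. We have $|X_i|\le D|Y_i|$, and $\Theta$ has rank at most $\dim H_i$ on this rectangle, so (ii) holds.

These rectangles are disjoint and cover all edges in $X\times Y^+$. A column meets at most $h+2$ of them. By the choice of colouring, a row meets at most one for each part of its partition.
\end{proof}

\begin{lemma}\label{restore}
Let $A\in\ZZ^{X\times Y}$ satisfy $|X|,|Y|\le D$ and $\mnorm A\le\Gamma$. Suppose that $A$ has type $(\gamma,r)$, where $\gamma\le\Gamma$ and $r\ge1$. Then $X\times Y$ can be partitioned into $O(\Lambda)$ rectangles such that the restriction of $A$ to each one either
\begin{itemize}
\item[i)] has type $(\gamma-\delta/4,O(\Lambda r))$; or
\item[ii)] is a sum $A'+A''$ of integer matrices with $\rank A'=O(\Lambda r)$ and $\gnorm{A''}\le\gamma+1/16$.
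\end{itemize}
\end{lemma}

\begin{proof}
It suffices to find $Y'\subseteq Y$ with $|Y'|\ge\delta|Y|/(2\Gamma)$ and to partition $X\times Y'$ into at most two such rectangles. Repeating this on the remaining columns exhausts them in $O(\Gamma\log D)$ rounds.

Write $A(x,y)=\Theta(x,y)+\ip{u_x}{v_y}$ with $\rank\Theta\le r$ and $\norm{u_x}^2,\norm{v_y}^2\le\gamma$. Then $\mnorm\Theta\le2\Gamma$. We may assume that $r\le D$, so there is a positive integer $k=O(r\log D)$ with $r\log(1+32k\Gamma^2)\le\delta k$. Put $t=\lceil\Gamma k\rceil=O(\Lambda r)$, and enlarge the ambient space, if necessary, so that its dimension is at least $t$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\ex_yv_yv_y^\T$, and let $P_j$ be the projection onto the span of the first $j$ vectors in a corresponding orthonormal eigenbasis.

Suppose first that $\ex_y\norm{P_tv_y}^2\ge\delta$. Then $Y'=\{y:\norm{P_tv_y}^2\ge\delta/2\}$ has the required size. Moving $\ip{u_x}{P_tv_y}$ into $\Theta$ and applying~\eqref{gain} shows that $X\times Y'$ satisfies (i).

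Now suppose that $\ex_y\norm{P_tv_y}^2<\delta$, so that $\lambda_k\le\delta/k$ and $\lambda_t\le\delta/t$. Let $X_1=\{x:\norm{P_tu_x}^2>1\}$ and $X_2=X\setminus X_1$. The same move shows that (i) holds on $X_1\times Y$, this time because the row vectors become shorter. Put $F(x,y)=\Theta(x,y)+\ip{P_ku_x}{P_kv_y}$. For $x\in X_2$,
\[\ex_y\bigl(A(x,y)-F(x,y)\bigr)^2\le\lambda_k\norm{P_tu_x}^2+\lambda_t\norm{u_x}^2\le\frac\delta k+\frac{\delta\Gamma}t\le\frac{2\delta}k.\]
Since $A$ is integer-valued, $|F_\ZZ-F|\le|A-F|$ entrywise. Lemma~\ref{round} therefore applies to $F$ on $X_2\times Y$, and supplies $Y'$ with $|Y'|\ge|Y|/4$. On $X_2\times Y'$, statement (ii) holds with $A'=F_\ZZ$ and $A''=(A-F)+(F-F_\ZZ)$.
\end{proof}

Iterating the two lemmas gives a bound for matrices of bounded degree.

\begin{theorem}\label{degree}
Every integer matrix $A$ of degree at most $D$ with $\gnorm A\le\Gamma-1$ satisfies
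\[\block(A)\le(\Gamma\log D)^{O(\Gamma)}.\]
\end{theorem}

\begin{proof}
We begin with small matrices. Let $f(\gamma,r)$ be the largest block complexity of an integer matrix of type $(\gamma,r)$ that has at most $D$ rows, at most $D$ columns, and entries bounded by $\Gamma$ in absolute value. Set $f(\gamma,r)=0$ for $\gamma<0$.

Let $0\le\gamma\le\Gamma-1$ and $r\ge1$, and apply Lemma~\ref{restore} to such a matrix. On a rectangle of the second kind, $\mnorm{A''}\le\Gamma$ and $\mnorm{A'}\le2\Gamma$. Lemma~\ref{basic}(iii) gives $\block(A')\le(\Lambda r)^{O(1)}$. Lemma~\ref{key} covers the edges of $A''$ by rectangles on which it has type $(\gamma-1/16,\Lambda^{O(1)})$. Since $\delta/4<1/16$, Lemma~\ref{basic}(ii) yields
\[f(\gamma,r)\le\Lambda^C\bigl(f(\gamma-\delta/4,\Lambda^Cr)+r^C\bigr)\]
for an absolute constant $C$. The first argument becomes negative after $O(\Gamma)$ iterations, so
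\begin{equation}\label{small}
f(\Gamma-1,1)\le\sum_{0\le j\le4\Gamma/\delta}\Lambda^{C(j+1)+C^2j}\le\Lambda^{O(\Gamma)}.
\end{equation}

Now let $g(\gamma)$ be the supremum of the block complexities of integer matrices, of any size, with degree at most $D$ and $\gamma_2$ norm at most $\gamma$. We have $g(\gamma)=0$ for $\gamma<1$. For $1\le\gamma\le\Gamma-1$, apply Lemma~\ref{key}. The restrictions of the first kind still have degree at most $D$. Those of the second kind are covered by~\eqref{small} with $D^{O(1)}$ in place of $D$, which changes $\Lambda$ by only a constant factor. Thus
\[g(\gamma)\le\Lambda^{O(1)}\max\bigl\{g(\gamma-1/8),\Lambda^{O(\Gamma)}\bigr\},\]
and at most $8\Gamma$ iterations finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply the first assertion of Proposition~\ref{reduce} to write $A=A'Q$, and then apply its second assertion to the transpose of $A'$. This gives $A=PA_0Q$ with integer factors, where $\gnorm{A_0}\le4\gamma$, the degree of $A_0$ is at most $\exp(O(\gamma^{12}))$, and the rows of $P$ and columns of $Q$ have $\ell_1$ norm $O(\gamma^2)$. By Lemma~\ref{basic}(i), and by Theorem~\ref{degree} with $\Gamma=4\gamma+1$ and $\log D=O(\gamma^{12})$,
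\[\block(A)\le O(\gamma^4)\block(A_0)\le\gamma^{O(\gamma)}.\qedhere\]
\end{proof}

\paragraph{Concluding remarks.}
The logarithm in the exponent arises because each of the $O(\gamma)$ rounds costs a power of $\gamma$, both in the number of rectangles and in the rank. We have not been able to make this cost constant, which would give $2^{O(\gamma)}$. Nor can we rule out a polynomial bound. Every $n\times n$ boolean matrix has $\gamma_2$ norm at most $\sqrt n$, and D.~Avraham and A.~Yehudayoff~\cite{AY} showed that a random one has block complexity $\Omega(n/\log n)$. This gives the lower bound $\Omega(\gamma^2/\log\gamma)$, and we know of no superpolynomial one.

\paragraph{Related work.}
Carenini's theorem~\cite{Car} respects the symmetries of the matrix, and so also bounds the number of cosets in the idempotent theorem. By the example of intervals, no theorem of that kind can have a bound of $2^{o(\gamma)}$. Our decomposition does not respect symmetries, and we claim no new bound for cosets.

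Reducing a norm by subtracting an average is an idea of Green and Sanders~\cite{GS}, which was brought to matrices in~\cite{GH}. The splitting of columns in Proposition~\ref{reduce}, with its control on the sum of the squared norms, is an exact version of the key lemma of~\cite{BGHJN}. The passage from an entropy inequality to~\eqref{subg} is the duality argument of S.~Bobkov and F.~G\"otze~\cite{BG}. The use of the local lemma with dyadic classes in Proposition~\ref{family} resembles an argument of N.~Harvey~\cite{Har}, and the passage from a random sample to exact structure in Lemma~\ref{round} is in the spirit of self-correction~\cite{BLR}.

Other structural results for boolean matrices of small $\gamma_2$ norm include the large monochromatic rectangles of I.~Balla, Hambardzumyan, and I.~Tomon~\cite{BHT}, and the large blocky subsets of the support found by Goh and Hatami~\cite{GH2}.

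\end{document}
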